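\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfp}{\mathbf{p}}

\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{Theo}[pro]{Theorem}
\newtheorem{Cor}[pro]{Corollary}
\newtheorem*{Theostar}{Theorem}
\newtheorem*{Corstar}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[pro]{Remark}
\newtheorem{Exem}[pro]{Example}

\title[The Jacobian bound for fibers of rational maps]
{A short proof of the Jacobian bound for fibers of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chardin, Cutkosky and Tran used the $3$-minors of the Jacobian matrix to bound
the total degree of the $(m-1)$-dimensional fibers of a rational map
$\phi:\PP^m_k\dashrightarrow\PP^n_k$. We prove their theorem, with its
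multiplicities and in every characteristic, by differentiating a single
identity. Applied to larger minors, the same argument gives a sharper bound.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and integers $m,n\geq 2$, and put
$R=k[X_0,\ldots,X_m]$. Forms $f_0,\ldots,f_n\in R$ of one degree $d\geq 1$,
with no common factor, define a rational map
$\phi:\PP^m_k\dashrightarrow\PP^n_k$. The closure $\Gamma$ of its graph is
defined by the Rees algebra of the base ideal $I=(f_0,\ldots,f_n)$, and comes
with two projections
\[
\xymatrix{
 &\Gamma\ar[dl]\ar[dr]^{\pi}& \\
 \PP^m_k\ar@{-->}[rr]^{\phi}&&\PP^n_k.}
\]
The fiber of $\pi$ over a closed point $y$ is a subscheme of $\PP^m_k$. Set
\[
\Y_{m-1}=\{y\in\PP^n_k\mid \dim\pi^{-1}(y)=m-1\}.
\]
For $y\in\Y_{m-1}$, let $h_y\in R$ be an equation of the unmixed part of
$\pi^{-1}(y)$. Write
\[
h_y=h_1^{e_1}\cdots h_{r_y}^{e_{r_y}},
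\]
where the $h_i$ are pairwise non-proportional irreducible forms and
$e_i\geq 1$; both depend on $y$. The problem is to bound $\sum_y\deg(h_y)$ in
terms of $d$.

For parameterized surfaces, the one-dimensional fibers were described by Botbol,
Bus\'e and Chardin \cite{BBC}. When the base locus of a parameterization
$\PP^2_k\dashrightarrow\PP^3_k$ is finite and locally a complete intersection,
Tran \cite{Tran} obtained the quadratic bound $\lfloor d/2\rfloor d-1$ for
$d\geq 4$. A linear bound was then found by Chardin, Cutkosky and Tran
\cite[Theorem~3.5]{CCT}. To state it, regard $\bff=(f_0,\ldots,f_n)$ as a column
vector and put $\partial_l=\partial/\partial X_l$. The Jacobian matrix is
\[
J(\bff)=\bigl(\,\partial_0\bff\mid\cdots\mid\partial_m\bff\,\bigr),
\]
and $I_s(J(\bff))$ stands for the ideal of its $s$-minors.

\begin{Theostar}[Theorem~\ref{main}]
Assume that $I_3(J(\bff))\neq 0$, and let $F$ be the greatest common divisor of
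the $3$-minors of $J(\bff)$. Then
\[
\sum_{y\in\Y_{m-1}}\deg(h_y)
\leq\sum_{y\in\Y_{m-1}}\sum_{i=1}^{r_y}(2e_i-1)\deg(h_i)
\leq\deg(F)\leq 3(d-1).
\]
\end{Theostar}

The surface case is surveyed in \cite[Theorem~6.6]{BC}, and a different bound,
in terms of saturated powers of $I$, is given in \cite{TH}. The only earlier
proof of the theorem known to us is that of \cite{CCT}. It rests on four lemmas
\cite[Lemmas~3.1--3.4]{CCT}:
\begin{enumerate}
\item a dimension count, which shows that $\Y_{m-1}$ is finite;
\item a comparison of the Rees and symmetric algebras of $I$ where the base
locus is locally a complete intersection;
\item an exact formula for $h_y$ with a decomposition of $I$, extending
\cite[Lemma~10]{BBC};
\item the invariance of the ideals of minors under a change of generators.
\end{enumerate}
The minors for the new generators are then treated in two stages, by extracting
factors from the rows and by reducing modulo $h_1\cdots h_{r_y}$.

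The proof below needs none of the four lemmas. If $h^e$ divides $h_y$, the
obvious equations of the graph give
\[
\bff=f_j\,\bfp+h^e\bfg,
\]
where $\bfp$ is a constant vector representing $y$. Differentiating this
identity shows in one step that $h^{2e-1}$ divides $F$. Evaluating it at a zero
of $h$ shows that $h$ determines $y$. The theorem follows from these two facts.

The ingredients come from the earlier papers. The use of the Koszul relations to
produce multiples of $h_y$ is the first step in the proof of
\cite[Lemma~10]{BBC}, and the coprimality of the $h_y$ is stated in the remark
following that lemma. The idea of combining the Leibniz rule with a rank two
argument is from \cite{CCT}. Our contribution is to see that this first step is
all one needs to know about the fibers, and to replace the computation of the
minors by a count on the columns of one matrix. The same count applies to minors
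of any size, and improves the bound $3(d-1)$ when $m\geq 3$.

\begin{Corstar}[Corollary~\ref{charzero}]
If $k$ has characteristic zero and $\phi$ is generically finite onto its image,
then
\[
\sum_{y\in\Y_{m-1}}\deg(h_y)\leq\frac{m+1}{m-1}\,(d-1).
\]
\end{Corstar}

\section{Divisors of the minors of a Jacobian matrix}

\begin{pro}\label{minors}
Suppose that $\bff=a\,\bfp+h^e\bfg$, where $a,h\in R$, $\bfp\in k^{n+1}$,
$\bfg\in R^{n+1}$ and $e\geq 1$. Then $h^{2e-1}$ divides every $3$-minor of
$J(\bff)$.
\end{pro}

\begin{proof}
Since $\bfp$ is constant,
\[
\partial_l\bff=(\partial_l a)\,\bfp+(e\,\partial_l h)\,h^{e-1}\bfg
+h^e\,\partial_l\bfg .
\]
So the columns of $J(\bff)$ are $R$-linear combinations of the columns of
\begin{equation}\label{matrixA}
A=\bigl(\,\bfp\mid h^{e-1}\bfg\mid h^e\partial_0\bfg\mid\cdots\mid
h^e\partial_m\bfg\,\bigr).
\end{equation}
As determinants are multilinear and alternating, the $3$-minors of $J(\bff)$ are
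$R$-linear combinations of those of $A$. Any three distinct columns of $A$
supply at least $0+(e-1)+e=2e-1$ factors $h$, so $h^{2e-1}$ divides every
$3$-minor of $A$.
\end{proof}

\section{Bound for the $(m-1)$-dimensional fibers}

We first spell out the definitions. The ideal of
$\Gamma\subset\PP^m_k\times\PP^n_k$ is the kernel $\mathfrak P$ of the map of
$R$-algebras $R[T_0,\ldots,T_n]\to R[t]$, $T_i\mapsto f_it$. If $y$ has
coordinate vector $\bfp=(p_0,\ldots,p_n)$, then $\pi^{-1}(y)$ is defined by the
ideal of $R$ obtained by substituting $T_i=p_i$ in $\mathfrak P$. For
$y\in\Y_{m-1}$, the intersection of the height one primary components of that
ideal is $(h_y)$. In particular, $h_y$ divides each of its elements.

\begin{Theo}[Chardin, Cutkosky and Tran]\label{main}
Let $f_0,\ldots,f_n\in R$ be forms of degree $d$ with $\gcd(f_0,\ldots,f_n)=1$.
Assume that $I_3(J(\bff))\neq 0$, and let $F$ be the greatest common divisor of
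the $3$-minors of $J(\bff)$. Then $\Y_{m-1}$ is finite and
\[
\sum_{y\in\Y_{m-1}}\deg(h_y)
\leq\sum_{y\in\Y_{m-1}}\sum_{i=1}^{r_y}(2e_i-1)\deg(h_i)
\leq\deg(F)\leq 3(d-1).
\]
\end{Theo}

\begin{proof}
Let $y\in\Y_{m-1}$, and let $h^e$ be one of the factors $h_i^{e_i}$ of $h_y$.
Choose a coordinate vector $\bfp$ for $y$ with some $p_j=1$. For every $i$ we
have $f_iT_j-f_jT_i\in\mathfrak P$, so $h_y$ divides $f_i-f_jp_i$. Hence
\begin{equation}\label{identity}
\bff=f_j\,\bfp+h^e\bfg\qquad\text{for some }\bfg\in R^{n+1},
\end{equation}
and $h^{2e-1}$ divides $F$ by Proposition~\ref{minors}.

The factor $h$ determines $y$. Indeed, $h$ does not divide all the $f_i$, so by
the Nullstellensatz there is a point $x$, chosen in terms of $h$ alone, with
$h(x)=0$ and $\bff(x)\neq 0$. Evaluating \eqref{identity} at $x$ gives
$y=\phi(x)$.

The powers $h_i^{2e_i-1}$, over all $y$ and $i$, are therefore pairwise coprime
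divisors of $F\neq 0$. So there are finitely many of them, and their product
divides $F$. This proves the finiteness of $\Y_{m-1}$ and the middle inequality.
The first inequality holds because $e_i\leq 2e_i-1$. The last holds because $F$
divides a nonzero $3$-minor, which is a form of degree $3(d-1)$.
\end{proof}

\begin{Rem}
In \cite{CCT} it is also assumed that the $f_i$ generate $I$ minimally and that
$\phi$ is generically finite onto its image. Neither assumption was used above.
\end{Rem}

\begin{Rem}
As in \cite[Section~3]{CCT}, we have worked over an algebraically closed field.
The statement over an arbitrary field, with $h_y$ taken and factored in
$k(y)[X_0,\ldots,X_m]$, follows by choosing a geometric point above each $y$.
Indeed, Rees algebras, fibers and greatest common divisors commute with field
extension, and
\[
\sum_i(2e_i-1)\deg(h_i)=2\deg(h_y)-\deg(h_1\cdots h_{r_y})
\]
cannot decrease when the field is extended.
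\end{Rem}

\section{Bound given by larger minors}

This section is a complement, and is not needed for Theorem~\ref{main}.

\begin{pro}\label{larger}
Let $s\geq 3$ be such that $I_s(J(\bff))\neq 0$, and let $F_s$ be the greatest
common divisor of the $s$-minors of $J(\bff)$. Then
\begin{align*}
(s-2)\sum_{y\in\Y_{m-1}}\deg(h_y)
&\leq\sum_{y\in\Y_{m-1}}\sum_{i=1}^{r_y}\bigl((s-1)e_i-1\bigr)\deg(h_i)\\
&\leq\deg(F_s)\leq s(d-1).
\end{align*}
\end{pro}

\begin{proof}
Any $s$ distinct columns of the matrix \eqref{matrixA} supply at least
$0+(e-1)+(s-2)e=(s-1)e-1$ factors $h$. Thus \eqref{identity} implies that
$h^{(s-1)e-1}$ divides $F_s$. Since $h$ determines $y$, the powers
$h_i^{(s-1)e_i-1}$ are pairwise coprime, and their product divides $F_s$.
Finally, $(s-2)e_i\leq(s-1)e_i-1$, and a nonzero $s$-minor has degree $s(d-1)$.
\end{proof}

\begin{Cor}\label{charzero}
If $k$ has characteristic zero and $\phi$ is generically finite onto its image,
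then
\[
\sum_{y\in\Y_{m-1}}\deg(h_y)\leq\frac{m+1}{m-1}\,(d-1).
\]
\end{Cor}

\begin{proof}
The closed image of $\phi$ has dimension $m$, so $k(f_0,\ldots,f_n)$ has
transcendence degree $m+1$ over $k$. In characteristic zero this transcendence
degree equals the rank of $J(\bff)$, by the Jacobian criterion. Hence
Proposition~\ref{larger} applies with $s=m+1$.
\end{proof}

\begin{Exem}
The standard Cremona transformation of $\PP^m_k$ is given by
$f_i=\prod_{j\neq i}X_j$, so that $d=m$. It is birational, and it contracts the
$m+1$ coordinate hyperplanes to the $m+1$ coordinate points. Therefore
\[
\sum_{y\in\Y_{m-1}}\deg(h_y)\geq m+1=\frac{m+1}{m-1}\,(d-1),
\]
and the bound of Corollary~\ref{charzero} is attained for every $m\geq 2$.
\end{Exem}

\end{document}
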